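\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{\textbf{Stabilization of a spatial Sterile Insect Technique model\\ by localized releases and measurements}}
\author{Claude}
\date{Autonomous unpublished manuscript}

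\begin{document}
\maketitle

\noindent\textbf{Abstract.} This paper deals with the elimination of a mosquito population by the sterile insect technique (SIT), in the reaction-diffusion model of Agbo Bidi, Almeida and Coron \cite{AAC}. These authors stabilize the extinction equilibrium by measuring and releasing everywhere in the domain, assuming that wild and sterile males diffuse at the same rate. We remove these three restrictions. A linear feedback that reads a single trap and releases in an arbitrarily small region gives global exponential stability in $L^1$. This holds in any dimension, for unrelated heterogeneous and anisotropic diffusions, for every solution with integrable data, and with any rate below the best possible one. A gain of size $\exp(cR^{1/4})$ suffices, where $R$ is the basic offspring number, and we show that the exponent $1/4$ is optimal for estimates that are uniform in the carrying capacity.

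\section{Introduction}

In the Sterile Insect Technique (SIT), sterilized males are released so that they compete with wild males for the females, which lowers the number of viable eggs. A feedback law adapts the releases to the observed population, so the effort decreases as the population declines. In the field, however, releases and traps cover only a small part of the habitat, and sterilized males need not move like wild ones.

For ODE models, stabilizing feedback laws have been obtained by backstepping \cite{AACode,CR} and combined with observers \cite{Agbo24}. Linear laws are studied in \cite{AACode,Agbo25}, sampled and impulsive laws in \cite{BCDV}, and further release strategies in the recent works \cite{GS,JAF}. For spatial models, barriers and moving release zones have been designed to stop or reverse an invasion \cite{AEV,ADY,ALNV}. Bliman, Nguyen and Vauchelet \cite{BNV} proved that, in a two-patch ODE model, large open-loop releases in one patch eliminate the population in both (see also \cite{DDP}). The idea that sterile males carry the control into inaccessible areas is theirs in this context. Escobar-Lasso, Frei, Racke and Vasilieva \cite{EFRV} study localized releases numerically for another reaction-diffusion model. They use a lower bound on the heat kernel to keep the density of sterile males positive in their well-posedness proof.

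The closest work is \cite{AAC}. Its main result, Theorem 4.2, gives global exponential stability in $L^1$ on a smooth planar domain, for a backstepping law applied at every point. It requires equal diffusion coefficients $d_2=d_3$ for wild and sterile males, death rates $\delta_s\geq\delta_M$, and extra integrability of the data. Its Remark 4.2 and Section 6 leave open the cases of general $L^1$ data, of $d_2\neq d_3$, of non-constant or anisotropic diffusion, and of localized releases and measurements. We are not aware of a later stabilization theorem for this model.

Our main result, Theorem~\ref{th-main}, covers all these cases at once, for diffusions that do not depend on time. It states that the wild population decays exponentially as soon as the \emph{total} release rate is at least a constant $k^*$ times the \emph{lowest} density of wild males (or females) in the domain. The places of release play no role, and $k^*$ depends neither on the carrying capacity nor on the Allee effect. We deduce the convergence to extinction for:
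\begin{itemize}
\item a linear law with one trap and one release zone, both arbitrarily small;
\item the law of \cite{AAC} itself, for $\delta_s>\delta_M$ and a large enough design parameter, either restricted to a subdomain with any $d_3>0$, or applied everywhere with $d_3=0$; both situations were explored numerically in \cite[Section 5]{AAC};
\item an adaptive law that uses no parameter of the model;
\item periodic impulsive releases at single points.
\end{itemize}

The Lyapunov function of \cite{AAC} relies on $d_2=d_3$ to give a sign to the diffusion terms, so we argue differently. While wild males are scarce, few eggs can be hatching and the whole population decays. Once they are no longer scarce, the trap detects them, and after a short delay the sterile males suppress the births everywhere for a long time. In each long time window, the population therefore has at most one short burst of growth.

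The paper is organized as follows. Section~\ref{sec-model} presents the model and the key estimate on the wild population. Section~\ref{sec-feedback} introduces the feedback laws and establishes their well-posedness and stability. Section~\ref{sec-opt} shows that the decay rate and the order of magnitude of the gain are optimal. The proofs concerning the notion of solution and well-posedness are in the appendices.

\section{Reaction-diffusion model for the wild and sterile populations}\label{sec-model}

\subsection{The model in a bounded domain}

Let $\Omega\subset\RR^N$, $N\geq1$, be a bounded connected open set with Lipschitz boundary. The unknowns are the densities of the aquatic phase $E$, females $F$, wild males $M$ and sterile males $M_s$. They satisfy
\begin{align}
\partial_tE&=\beta_EF\Big(1-\frac{E}{K(x)}\Big)\phi(M,M_s)-(\nu_E+\delta_E)E,\label{eqE}\\
\partial_tF-\Div(A_1\nabla F)&=\nu\nu_EE-\delta_FF,\label{eqF}\\
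\partial_tM-\Div(A_2\nabla M)&=(1-\nu)\nu_EE-\delta_MM,\label{eqM}\\
\partial_tM_s-\Div(A_3\nabla M_s)&=u-\delta_sM_s,\label{eqMs}
\end{align}
with zero flux on $\partial\Omega$ and nonnegative initial data $E^0,F^0,M^0,M_s^0\in L^1(\Omega)$. The control $u\geq0$ is the release rate, and
\begin{equation}\label{defphi}
\phi(M,M_s):=\frac{M}{\kappa+M+\gamma M_s},\qquad \kappa:=\frac1\eta .
\end{equation}
The oviposition rate $\beta_E$, the hatching rate $\nu_E$, the death rates $\delta_E,\delta_F,\delta_M,\delta_s$, the search efficiency $\eta$ and the competitiveness $\gamma$ are positive constants, and $\nu\in(0,1)$. The carrying capacity $K$ is measurable and lies between two positive constants.

We call a field $A(x)$ of symmetric matrices \emph{elliptic} if it is measurable, bounded and uniformly positive definite. We assume that $A_1$ and $A_2$ are elliptic, and that $A_3$ is either elliptic or identically zero. The model of \cite{AAC} corresponds to $N=2$ and $A_i=d_i\,\mathrm{Id}$. Let
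\begin{equation}\label{notation}
a:=\nu_E+\delta_E,\quad R:=\frac{\beta_E\nu\nu_E}{a\,\delta_F},\quad \mu_0:=\min\{a,\delta_F,\delta_M\},\quad \bar\delta:=\max\{\delta_F,\delta_M\},\quad \beta_1:=1+\beta_E .
\end{equation}
A constant is called \emph{structural} if it depends only on $\Omega$, the $A_i$, $\nu$, $\nu_E$, $\gamma$, the death rates and the prescribed decay rate $\mu$. In particular, it does not depend on $\beta_E$, $K$, $\eta$, the control or the solution. In Sections~\ref{sec-model} and~\ref{sec-feedback}, $c$ denotes positive structural constants that may change from line to line. We write $\norm{\cdot}_p$ for the norm of $L^p(\Omega)$.

\subsection{Heat kernels and definition of the solutions}

For elliptic $A_i$, let $P_i(t)$ be the semigroup associated with the form $\int_\Omega A_i\nabla v\cdot\nabla w$ on $H^1(\Omega)$. We use the following known facts; see \cite[Theorem 3.2.9]{Davies} for the upper bound and \cite[Chapter 3]{GSC} for the two-sided bound. (A bounded Lipschitz domain is inner uniform, and its inner distance is comparable to the Euclidean one.) The semigroup $P_i(t)$ is strongly continuous on $L^1(\Omega)$. It has a continuous symmetric kernel $p_i$ with $\int_\Omega p_i(t,x,x')\,dx'=1$. There is $c_G\geq1$ such that, for $t\in(0,1]$ and $x,x'\in\Omega$,
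\begin{equation}\label{gauss}
c_G^{-1}t^{-N/2}e^{-c_G|x-x'|^2/t}\leq p_i(t,x,x')\leq c_G\,t^{-N/2}e^{-|x-x'|^2/(c_Gt)} .
\end{equation}
Let $c_0:=\ln c_G+c_G(\operatorname{diam}\Omega)^2$. Then
\begin{equation}\label{spread}
p_i(t,x,x')\geq e^{-c_0/h}\qquad\forall h\in(0,1],\ \forall t\geq h,\ \forall x,x'\in\Omega .
\end{equation}
Indeed, this follows from \eqref{gauss} for $t=h$, and then from the semigroup property for $t>h$.

If $A_3=0$, we set $P_3(t):=\mathrm{Id}$. We define
\begin{gather*}
S_1(t):=e^{-\delta_Ft}P_1(t),\qquad S_2(t):=e^{-\delta_Mt}P_2(t),\qquad S_3(t):=e^{-\delta_st}P_3(t),\\
\cD_ig(t):=\int_0^tS_i(t-s)g(s)\,ds .
\end{gather*}
Let $\cX:=C^0([0,+\infty);L^1(\Omega))$ and $\cY:=L^1_{\rm loc}([0,+\infty);L^1(\Omega))$. These are Fr\'echet spaces, and we denote by $\cX_+$ and $\cY_+$ their cones of nonnegative functions.

\begin{definition}\label{def-sol}
Let $M_s\in\cY_+$. A \emph{solution of the wild subsystem} \eqref{eqE}--\eqref{eqM} is a triple $(E,F,M)\in\cX_+^3$ such that, for almost every $x$, the function $E(\cdot,x)$ is locally absolutely continuous and solves \eqref{eqE} with $E(0,x)=E^0(x)$, and
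\begin{equation}\label{duhamel}
F=S_1(\cdot)F^0+\nu\nu_E\cD_1E,\qquad M=S_2(\cdot)M^0+(1-\nu)\nu_E\cD_2E .
\end{equation}
If moreover $M_s=S_3(\cdot)M_s^0+\cD_3u$ with $u\in\cY_+$, we call $(E,F,M,M_s)$ a \emph{solution} of \eqref{eqE}--\eqref{eqMs}.
\end{definition}

Every weak solution in the sense of \cite[Definition 4.1]{AAC} is a solution in this sense (Appendix~\ref{app-weak}).

With $G:=F\phi(M,M_s)$ and $J:=a+\beta_EG/K$, equation \eqref{eqE} gives
\begin{equation}\label{Eexplicit}
E(t,x)=e^{-\int_0^tJ(s,x)ds}E^0(x)+\beta_E\int_0^te^{-\int_s^tJ(s',x)ds'}G(s,x)\,ds .
\end{equation}
Since $\beta_EG\leq KJ$, we get
\begin{equation}\label{Ebar}
0\leq E(t,x)\leq\bar E(x):=\max\{K(x),E^0(x)\}.
\end{equation}
We denote by $n_E(t)$, $n_F(t)$, $n_M(t)$ the integrals over $\Omega$ of $E(t)$, $F(t)$, $M(t)$, and we set
\[
Z:=n_E+n_F+n_M,\qquad B(t):=\int_\Omega G(t,x)\,dx\leq n_F(t).
\]
Integrating \eqref{eqE} in time gives $\int_0^tJE\leq E^0+\beta_E\int_0^tG$, so $\partial_tE\in\cY$. Hence $n_E$, $n_F$, $n_M$ are locally absolutely continuous, and
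\begin{equation}\label{mass}
\dot n_E\leq\beta_EB-a\,n_E,\qquad \dot n_F=\nu\nu_En_E-\delta_Fn_F,\qquad \dot n_M=(1-\nu)\nu_En_E-\delta_Mn_M .
\end{equation}

\subsection{Asymptotic stability of the wild population}

The next proposition treats $M_s$ as an arbitrary input. It shows that a delayed comparison between $M_s$ and the total number of wild males, or of females, forces extinction.

\begin{proposition}\label{prop-key}
Let $\mu\in(0,\mu_0)$. There is a structural constant $\Gamma_0>0$ with the following property. Let $Y\in\{F,M\}$, $\tau>0$ and $L:=\tau\sqrt{\beta_1}+1/\tau$. If a solution of the wild subsystem satisfies
\begin{equation}\label{delayed}
M_s(t+\tau,x)\geq e^{\Gamma_0L}\,n_Y(t)\quad\text{for almost every }(t,x)\in(0,+\infty)\times\Omega,
\end{equation}
then $Z(t)\leq e^{\Gamma_0L}e^{-\mu t}Z(0)$ for every $t\geq0$.
\end{proposition}

\begin{proof}
Note that $L\geq2\beta_1^{1/4}\geq2$. Hence $1$, $\tau$, $\tau\sqrt{\beta_1}$, $\ln(1/\tau)$ and $\ln\beta_1$ are all at most $2L$. Let $\Theta:=e^{\Gamma_0L}$, where $\Gamma_0$ is chosen below, and let
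\[
\sigma:=\frac{\mu_0-\mu}{2},\qquad \lambda:=\mu+\sigma=\mu_0-\sigma,\qquad w:=\frac{\sigma}{\nu_E}.
\]
As in \cite{AAC}, we use a linear combination of the total populations, here $V:=n_E+w(n_F+n_M)$. By \eqref{mass},
\begin{equation}\label{dotV}
\dot V\leq\beta_EB-\lambda V .
\end{equation}
Let $V_0:=V(0)$. If $V_0=0$, then $V\equiv0$ because $B\leq V/w$. So we assume $V_0>0$ and define
\[
t_1:=\inf\{t\geq0:\ n_Y(t)\geq e^{-\lambda t}V_0\}\in[0,+\infty],\qquad t_2:=t_1+\tau .
\]

\medskip\noindent\textbf{$\bullet$ Estimate before $t_1$.} We claim that
\begin{equation}\label{phase1}
V(t)\leq c\beta_1e^{-\lambda t}V_0\quad\text{for every finite }t\in[0,t_1].
\end{equation}
This is clear if $t_1=0$. Otherwise $n_Y(t)\leq e^{-\lambda t}V_0$ on this interval. If $Y=M$, let $\rho:=\nu/(1-\nu)$ and $g:=n_F-\rho n_M$. By \eqref{mass}, $\dot g\leq-\delta_Fg+\rho\delta_Mn_M$. Since $\delta_F\geq\lambda+\sigma$ and $g(0)\leq V_0/w$,
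\[
n_F(t)=\rho n_M(t)+g(t)\leq\Big(\rho+\frac1w+\frac{\rho\delta_M}{\sigma}\Big)e^{-\lambda t}V_0 .
\]
So $n_F(t)\leq ce^{-\lambda t}V_0$ for both choices of $Y$. The first relation of \eqref{mass}, with $B\leq n_F$ and $a\geq\lambda+\sigma$, gives $n_E(t)\leq c\beta_1e^{-\lambda t}V_0$. The third one, with $\delta_M\geq\lambda+\sigma$, gives the same bound for $n_M$. This proves \eqref{phase1}.

\medskip\noindent\textbf{$\bullet$ Estimate between $t_1$ and $t_2$.} Let $W:=n_E+\sqrt{\beta_1/\nu_E}\,(n_F+n_M)$. By \eqref{mass}, $\dot W\leq\sqrt{\beta_1\nu_E}\,W$. Moreover $V\leq cW$ and $W\leq c\sqrt{\beta_1}\,V$. If $t_1$ is finite, we deduce from \eqref{phase1} that
\[
V(t)\leq c\beta_1^{3/2}e^{(\sqrt{\beta_1\nu_E}+\lambda)\tau}e^{-\lambda t}V_0\qquad\forall t\in[t_1,t_2].
\]
Hence there is a structural constant $c_1>0$ such that, with $\Lambda:=e^{c_1L}$,
\begin{equation}\label{phase2}
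V(t)\leq\Lambda e^{-\lambda t}V_0\quad\text{for every finite }t\in[0,t_2].
\end{equation}

\medskip\noindent\textbf{$\bullet$ Estimate after $t_2$.} Let $T:=\sigma^{-1}\ln(2\Lambda)$. Our goal is
\begin{equation}\label{window}
V(t)\leq2\Lambda e^{-\lambda t}V_0\qquad\forall t\in[0,T].
\end{equation}
By \eqref{phase2}, we may assume $t_2<T$. We have $\dot n_Y\geq-\bar\delta n_Y$, $n_Y(t_1)\geq e^{-\lambda t_1}V_0$ and $\lambda\leq\bar\delta$. So \eqref{delayed} implies
\begin{equation}\label{Mslarge}
M_s\geq\Theta e^{-\bar\delta T}V_0\quad\text{almost everywhere in }(t_2,T)\times\Omega .
\end{equation}
Let $t_3$ be the largest time in $[t_2,T]$ such that $V\leq2\Lambda V_0$ on $[0,t_3]$. Using $\phi\leq M/(\gamma M_s)$ and \eqref{Mslarge}, we get, for almost every $t\in(t_2,t_3)$,
\begin{equation}\label{intphi}
\int_\Omega\phi(M(t),M_s(t))\,dx\leq\frac{2\Lambda e^{\bar\delta T}}{w\gamma\Theta}.
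\end{equation}
Let $r:=\min\{1,\tau,\lambda e^{-\lambda T}/(4\beta_1\nu_E)\}$. For $t\in(t_2,t_3)$ we have $t\geq r$, and we split the females according to their age:
\[
F(t)=S_1(r)F(t-r)+\nu\nu_E\int_{t-r}^tS_1(t-s)E(s)\,ds .
\]
By \eqref{gauss}, the first term is at most $2c_Gr^{-N/2}\Lambda V_0/w$ in $L^\infty(\Omega)$. The second is at most $2\nu_Er\Lambda V_0$ in $L^1(\Omega)$. Using \eqref{intphi} for the first term and $\phi\leq1$ for the second, we obtain
\begin{equation}\label{births}
\beta_EB(t)\leq\beta_1\Lambda V_0\Big(\frac{4c_G\Lambda e^{\bar\delta T}}{w^2\gamma\,r^{N/2}\,\Theta}+2\nu_Er\Big)\leq\lambda\Lambda e^{-\lambda T}V_0,
\end{equation}
provided that
\begin{equation}\label{Theta}
\Theta\geq\frac{8\beta_1c_G\Lambda e^{(\bar\delta+\lambda)T}}{\lambda w^2\gamma\,r^{N/2}} .
\end{equation}
Since $T\leq cL$ and $\ln(1/r)\leq cL$, the right-hand side of \eqref{Theta} is at most $e^{cL}$. So \eqref{Theta} holds for a large enough structural constant $\Gamma_0$. From \eqref{dotV}, \eqref{phase2} and \eqref{births},
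\[
V(t)\leq e^{-\lambda(t-t_2)}V(t_2)+\Lambda e^{-\lambda T}V_0\leq2\Lambda e^{-\lambda t}V_0\qquad\forall t\in[t_2,t_3].
\]
In particular $V(t_3)<2\Lambda V_0$. By continuity $t_3=T$, and \eqref{window} is proved.

\medskip\noindent\textbf{$\bullet$ Iteration.} By \eqref{window} and the choice of $T$, we have $V(T)\leq e^{-\mu T}V_0$. Assumption \eqref{delayed} is preserved by forward time shifts, and $\Lambda$ and $T$ do not depend on the solution. We can therefore apply \eqref{window} on each interval $[jT,(j+1)T]$, which gives $V(t)\leq2\Lambda e^{-\mu t}V_0$ for all $t\geq0$. Since $V$ and $Z$ are comparable up to structural constants, increasing $\Gamma_0$ concludes the proof of Proposition~\ref{prop-key}.
\end{proof}

\begin{remark}
The proof uses \eqref{defphi} only through $0\leq\phi\leq1$ and $\gamma M_s\phi\leq M$, and it uses $K$ only through its sign. The estimate thus also holds for the solutions of the model without Allee effect, or with a time-dependent carrying capacity.
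\end{remark}

\section{Feedback stabilization with localized releases and measurements}\label{sec-feedback}

\subsection{Design of the feedback laws}

Let $\omega$ (the release zone) and $\omega_0$ (the trap) be measurable subsets of $\Omega$ of positive measure. They may be disjoint. Let $b\in L^1(\Omega)$ be nonnegative, with $b=0$ outside $\omega$ and $\int_\Omega b=1$. We fix $Y\in\{F,M\}$, according to the sex that is counted, and define the scalar output
\[
y(t):=\frac1{|\omega_0|}\int_{\omega_0}Y(t,x)\,dx .
\]
The first two laws are linear with gain $k>0$, and adaptive:
\begin{align}
u(t,x)&=k\,y(t)\,b(x),\label{law-lin}\\
u(t,x)&=\chi(t)\,y(t)\,b(x),\qquad\chi(t):=\int_0^ty(s)\,ds.\label{law-ad}
\end{align}
The second follows the classical principle of high-gain adaptive control \cite{WB}.

The third law is the backstepping law of \cite{AAC}, restricted to $\omega$. For $\delta_s>\delta_M$, $\alpha>0$ and $\theta>0$ such that $\mathcal R(\theta):=R/(1+\gamma\theta)<1$, it reads
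\begin{equation}\label{law-back}
u=\mathbf 1_\omega\,U(F,M,M_s),
\end{equation}
where, with $\psi:=\gamma\beta_E(1+R)/(1-\mathcal R(\theta))$,
\[
U:=\frac{\psi FM(\theta M+M_s)^2}{\alpha(\kappa+M+\gamma M_s)(\kappa+(1+\gamma\theta)M)(3\theta M+M_s)}+\theta(\delta_s-\delta_M)M\,\frac{\theta M+3M_s}{3\theta M+M_s},
\]
and $U:=0$ if $M=M_s=0$. The function $U$ is continuous. The last fraction lies in $[1/3,3]$, and the first term lies between $0$ and $(\psi/\alpha)\max\{\theta,1/\gamma\}F$. Hence, for some $C_U>0$,
\begin{equation}\label{boundsU}
\tfrac13\theta(\delta_s-\delta_M)M\leq U(F,M,M_s)\leq C_U(F+M).
\end{equation}

The fourth law is impulsive, in the spirit of \cite{BCDV}, and requires $A_3$ to be elliptic. Given a period $\ell>0$ and arbitrary points $x_j\in\Omega$, one releases $k\,y(j\ell)$ sterile males at $x_j$ at time $j\ell$. This means that the wild subsystem is coupled with
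\begin{equation}\label{law-imp}
M_s(t)=S_3(t)M_s^0+k\sum_{j\geq1,\ j\ell<t}y(j\ell)\,e^{-\delta_s(t-j\ell)}\,p_3(t-j\ell,\cdot,x_j).
\end{equation}

\subsection{Well-posedness of the closed-loop systems}

The following theorem is proved in Appendix~\ref{app-wp}.

\begin{theorem}\label{th-wp}
For all nonnegative data in $L^1(\Omega)^4$, each of the closed-loop systems defined by \eqref{law-lin}, \eqref{law-ad}, \eqref{law-back} and \eqref{law-imp} has a solution on $[0,+\infty)$. For the law \eqref{law-lin}, this solution is unique if $N\leq3$ and $E^0\in L^\infty(\Omega)$.
\end{theorem}

The results below hold for every solution, so they do not rely on uniqueness.

\subsection{Global exponential stability}

Let $\underline Y(t):=\essinf_{x\in\Omega}Y(t,x)$. Our main result is the following.

\begin{theorem}\label{th-main}
Let $\mu\in(0,\mu_0)$. There is a structural constant $\Gamma>0$ such that
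\begin{equation}\label{kstar}
k^*:=\exp\big(\Gamma(1+R)^{1/4}\big)
\end{equation}
has the following property. Let $Y\in\{F,M\}$, and consider any solution of \eqref{eqE}--\eqref{eqMs} for which one of the following conditions holds:
\begin{enumerate}
\item[(i)] $A_3$ is elliptic and $\int_\Omega u(t,x)\,dx\geq k^*\underline Y(t)$ for almost every $t$;
\item[(ii)] $A_3=0$ and $u(t,x)\geq k^*\underline Y(t)$ for almost every $(t,x)$.
\end{enumerate}
Then
\begin{equation}\label{decay}
Z(t)\leq k^*e^{-\mu t}Z(0)\qquad\forall t\geq0 .
\end{equation}
If moreover $\norm{u(t)}_1\leq k'Z(t)$ for some $k'>0$ and almost every $t$, then the total release satisfies $\int_0^{\infty}\norm{u(t)}_1dt\leq k'k^*Z(0)/\mu$ and, when $\mu<\delta_s$,
\begin{equation}\label{decayMs}
\norm{M_s(t)}_1\leq e^{-\delta_st}\norm{M_s^0}_1+\frac{k'k^*}{\delta_s-\mu}\,e^{-\mu t}Z(0)\qquad\forall t\geq0 .
\end{equation}
\end{theorem}

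\begin{proof}
Let $h\in(0,1]$, $t\geq0$ and $s\geq t+h$. By \eqref{duhamel}, $F(s)\geq S_1(s-t)F(t)$ and $M(s)\geq S_2(s-t)M(t)$. With \eqref{spread}, this gives
\begin{equation}\label{detect}
\underline Y(s)\geq e^{-\bar\delta(s-t)-c_0/h}\,n_Y(t).
\end{equation}
Now let $s\in[t+h,t+2h]$, so that $t+3h-s\in[h,2h]$. For almost every such $s$, we have
\[
S_3(t+3h-s)u(s)\geq e^{-2\delta_s-c_0/h}\,k^*\,\underline Y(s)\quad\text{almost everywhere in }\Omega .
\]
This follows from \eqref{spread} in case (i), and from $P_3=\mathrm{Id}$ in case (ii). We integrate in $s$ and use \eqref{detect} to get
\begin{equation}\label{Mslower}
M_s(t+3h)\geq k^*h\,e^{-2\bar\delta-2\delta_s-2c_0/h}\,n_Y(t)\geq k^*e^{-c/h}\,n_Y(t).
\end{equation}
We choose $h:=\beta_1^{-1/4}$ and $\tau:=3h$. The number $L$ of Proposition~\ref{prop-key} then satisfies $L\leq4/h$, and $1/h\leq c(1+R)^{1/4}$ by \eqref{notation}. So, for a large enough structural constant $\Gamma$, the factor $k^*e^{-c/h}$ in \eqref{Mslower} is at least $e^{\Gamma_0L}$. Proposition~\ref{prop-key} gives \eqref{decay}. The last two estimates follow from \eqref{decay} and from $\frac{d}{dt}\norm{M_s}_1=\norm{u}_1-\delta_s\norm{M_s}_1$. This concludes the proof of Theorem~\ref{th-main}.
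\end{proof}

We say that a closed-loop system is \emph{globally exponentially stable with rate $\mu$} if there is $C>0$ such that every solution, with any nonnegative data in $L^1(\Omega)^4$, satisfies
\[
Z(t)+\norm{M_s(t)}_1\leq Ce^{-\mu t}\big(Z(0)+\norm{M_s^0}_1\big)\qquad\forall t\geq0 .
\]

\begin{corollary}\label{cor-exp}
Let $0<\mu<\min\{\mu_0,\delta_s\}$. The closed-loop system is globally exponentially stable with rate $\mu$ in each of the following cases.
\begin{enumerate}
\item[(a)] The law is \eqref{law-lin}, $A_3$ is elliptic and $k\geq k^*$.
\item[(b)] The law is \eqref{law-back}, $\theta(\delta_s-\delta_M)\min\{1,|\omega|\}\geq3k^*$, and either $A_3$ is elliptic, or $A_3=0$ and $\omega=\Omega$. The parameter $\alpha>0$ is arbitrary.
\item[(c)] The law is \eqref{law-imp} and $k\geq k_\ell$, where $k_\ell$ depends only on $\ell$, $\beta_E$ and the structural data.
\end{enumerate}
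\end{corollary}

\begin{proof}
Since $\underline Y\leq y\leq Z/|\omega_0|$, case (a) follows from Theorem~\ref{th-main} with $k'=k/|\omega_0|$. Case (b) follows from Theorem~\ref{th-main} with $Y=M$ and $k'=C_U$, thanks to \eqref{boundsU}.

For (c), let $t\geq0$ and let $j$ be the integer such that $j\ell\in[t+\ell,t+2\ell)$. We keep only the term of index $j$ in \eqref{law-imp}, and use \eqref{spread} and \eqref{detect} with $h:=\min\{1,\ell\}$. This gives
\[
M_s(t+3\ell)\geq k\,e^{-2\ell(\bar\delta+\delta_s)-2c_0/h}\,n_Y(t).
\]
For $k$ large enough, Proposition~\ref{prop-key} applies with $\tau=3\ell$ and yields $Z(t)\leq Ce^{-\mu t}Z(0)$. Finally,
\[
\norm{M_s(t)}_1\leq e^{-\delta_st}\norm{M_s^0}_1+\frac{kCZ(0)}{|\omega_0|}\,e^{-\mu t}\sum_{j\ell<t}e^{-(\delta_s-\mu)(t-j\ell)},
\]
and the sum is bounded independently of $t$.
\end{proof}

Note that the threshold in (a) does not depend on the size or position of $\omega$ and $\omega_0$, and that (a) and (c) require no relation between $\delta_s$ and $\delta_M$. The thresholds do depend on parameters that may be poorly known. The adaptive law avoids this difficulty.

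\begin{corollary}\label{cor-ad}
Assume that $A_3$ is elliptic. For every solution of the closed-loop system with the law \eqref{law-ad}, the total release $\int_0^\infty\norm{u(t)}_1dt$ is finite and $Z(t)+\norm{M_s(t)}_1\to0$ as $t\to+\infty$.
\end{corollary}

\begin{proof}
Let $k^*$ correspond to $\mu=\mu_0/2$. If the nondecreasing function $\chi$ reaches $k^*$ at some time, then Theorem~\ref{th-main} applies from that time on, and $y$ decays exponentially. So $\chi$ is bounded in all cases. Hence $y\in L^1(0,+\infty)$, and the total release equals $\chi(+\infty)^2/2$.

By \eqref{detect} with $h=1$, we have $y(t+1)\geq c\,n_Y(t)$, so $n_Y\in L^1(0,+\infty)$. Integrating the equation for $n_Y$ in \eqref{mass} up to times $t_j\to+\infty$ such that $n_Y(t_j)\to0$, we get $n_E\in L^1(0,+\infty)$. The equation for $n_F$ then gives $n_F\in L^1(0,+\infty)$. Thus each of $n_E$, $n_F$, $n_M$ and $\norm{M_s}_1$ satisfies an inequality $\dot v\leq g-\delta v$ with $\delta>0$ and $g\in L^1(0,+\infty)$, and so tends to $0$.
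\end{proof}

\section{Optimality of the decay rate and of the gain}\label{sec-opt}

For any nonnegative control, $n_F(t)\geq e^{-\delta_Ft}n_F(0)$, $n_M(t)\geq e^{-\delta_Mt}n_M(0)$ and $\norm{M_s(t)}_1\geq e^{-\delta_st}\norm{M_s^0}_1$. If $E^0\leq K$, then \eqref{eqE} and \eqref{Ebar} also give $n_E(t)\geq e^{-at}n_E(0)$. Hence no control achieves a rate larger than $\mu_0$ in Theorem~\ref{th-main}, or larger than $\min\{\mu_0,\delta_s\}$ in Corollary~\ref{cor-exp}.

We now let $\beta_E$, and hence $R$, grow while the structural data stay fixed. For the law \eqref{law-lin} with $k=k^*$, Theorem~\ref{th-main} gives, for all $K$ and $\eta$,
\begin{equation}\label{peak-upper}
\sup_{t\geq0}\big(Z(t)+\norm{u(t)}_1\big)\leq\big(1+|\omega_0|^{-1}\big)\exp\big(2\Gamma(1+R)^{1/4}\big)Z(0).
\end{equation}
The next theorem shows that no localized control, in open or closed loop, can improve the exponent $1/4$. In particular, one cannot have both a gain and an overshoot that are polynomial in $R$ and uniform in $K$.

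\begin{theorem}\label{th-lower}
Assume that $A_3$ is elliptic and that $\Omega\setminus\overline\omega\neq\emptyset$. There are $\Gamma_1>0$ and $R_1>0$, depending only on $\omega$ and the structural data, with the following property. Let $R\geq R_1$, $\eta>0$ and $K\geq4\kappa e^{\beta_E+\nu_E}$. Then every solution with $E^0=F^0=M^0\equiv\kappa$, $M_s^0=0$ and a control vanishing outside $\omega$ satisfies
\begin{equation}\label{peak-lower}
\esssup_{t\in(0,1)}\big(Z(t)+\norm{u(t)}_1\big)\geq\exp\big(\Gamma_1R^{1/4}\big)Z(0).
\end{equation}
\end{theorem}

\begin{proof}
In this proof, $c$ and $C$ denote positive constants that depend only on $\omega$ and the structural data. Let $D$ be an open ball with $\overline D\subset\Omega\setminus\overline\omega$, and let $\varepsilon:=\operatorname{dist}(D,\omega)^2/(2c_G)$. We may assume $\beta_E\geq1$, and we set $\tau:=\beta_E^{-1/4}\leq1$. Suppose that
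\begin{equation}\label{usmall}
\norm{u(t)}_1\leq e^{\varepsilon/\tau}Z(0)\quad\text{for almost every }t\in(0,\tau).
\end{equation}
We show that $Z(\tau)$ is then large.

By \eqref{gauss}, for $x\in D$, $x'\in\omega$ and $0<t\leq\tau$,
\[
p_3(t,x,x')\leq c_Gt^{-N/2}e^{-2\varepsilon/t}\leq Ce^{-\varepsilon/\tau}.
\]
Since $Z(0)=3\kappa|\Omega|$, \eqref{usmall} gives $M_s\leq C\kappa$ in $(0,\tau)\times D$. We also have $M\geq e^{-\delta_M}\kappa$ for $t\leq1$. Hence $\phi(M,M_s)\geq c$ in $(0,\tau)\times D$.

Let $v(t):=\sup_{s\leq t}(\norm{E(s)}_\infty+\norm{F(s)}_\infty)$, which is finite by \eqref{Ebar} and \eqref{duhamel}. It satisfies $v(t)\leq2\kappa+(\beta_E+\nu_E)\int_0^tv$. Gronwall's lemma and the assumption on $K$ give $E\leq K/2$ for $t\leq1$. Therefore \eqref{eqE} yields
\begin{equation}\label{Egrow}
E(t,x)\geq e^{-a}\kappa+c\beta_E\int_0^tF(s,x)\,ds\quad\text{for }t\in[0,\tau]\text{ and almost every }x\in D .
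\end{equation}
For $x\in D$ and $t\in(0,1]$, the set $\{x'\in D:|x-x'|\leq\sqrt t\}$ has measure at least $ct^{N/2}$. So \eqref{gauss} gives $P_1(t)\mathbf 1_D\geq c$ in $D$.

Let $\xi\geq0$ be a continuous function such that $E(t)\geq\xi(t)$ in $D$ for all $t\in[0,\tau]$. By \eqref{duhamel}, $F(t)\geq c\int_0^t\xi$ in $D$. By \eqref{Egrow}, there is then $c_2>0$, depending only on $\omega$ and the structural data, such that
\[
E(t)\geq e^{-a}\kappa+c_2\beta_E\int_0^t(t-s)\xi(s)\,ds\quad\text{in }D,\qquad\forall t\in[0,\tau].
\]
Iterating from $\xi=0$, we obtain $E(t)\geq e^{-a}\kappa\cosh(\sqrt{c_2\beta_E}\,t)$ in $D$. At $t=\tau$ this gives
\[
Z(\tau)\geq\frac{|D|e^{-a}}{6|\Omega|}\exp\big(\sqrt{c_2}\,\beta_E^{1/4}\big)Z(0).
\]
So either this inequality holds or \eqref{usmall} fails. Since $R$ is proportional to $\beta_E$, both alternatives imply \eqref{peak-lower} for $\Gamma_1$ small enough and $R$ large enough.
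\end{proof}

\section{Conclusion and perspectives}

We have shown that one trap and one small release zone suffice to stabilize the extinction equilibrium of the SIT model of \cite{AAC}, globally and exponentially, whatever the elliptic diffusions of the three adult populations. The decay rate can be taken arbitrarily close to the natural limit. For estimates uniform in the carrying capacity, \eqref{peak-upper} and \eqref{peak-lower} show that the logarithm of the smallest possible peak of population and releases is of order $R^{1/4}$.

Some questions remain. The constant $\Gamma$ is not optimized, and Theorem~\ref{th-main} should not be read as a practical dosage. When $d_2=d_3$ and $\omega=\Omega$, the condition $\mathcal R(\theta)<1$ of \cite{AAC} allows a much smaller $\theta$ than Corollary~\ref{cor-exp}. We do not know whether this condition still suffices when $d_2\neq d_3$ and $\omega=\Omega$. Uniqueness for $E^0$ merely in $L^1(\Omega)$ is also left open. Finally, our measurements count wild adults, and it would be useful to obtain a similar result from egg counts alone.

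\appendix

\section{Weak solutions satisfy Duhamel's formula}\label{app-weak}

Let $\Omega$ be smooth and $A_i=d_i\,\mathrm{Id}$ with $d_i>0$. Consider a weak solution in the sense of \cite[Definition 4.1]{AAC}. Then $F\in\cX_+\cap L^1_{\rm loc}([0,+\infty);W^{1,1}(\Omega))$, and $F$ satisfies \eqref{eqF} against all test functions of class $C^1$ up to the boundary.

Let $(\varphi_j)$ be an orthonormal basis of Neumann eigenfunctions of $-\Delta$, with eigenvalues $\lambda_j$. They are smooth on $\overline\Omega$. The test function $(s,x)\mapsto e^{-(d_1\lambda_j+\delta_F)(t-s)}\varphi_j(x)$ on $[0,t]\times\overline\Omega$ shows that
\[
g:=F(t)-S_1(t)F^0-\nu\nu_E\cD_1E(t)\in L^1(\Omega)
\]
satisfies $\int_\Omega g\varphi_j=0$ for every $j$. For $\varepsilon>0$, the function $P_1(\varepsilon)g$ belongs to $L^2(\Omega)$ and is orthogonal to every $\varphi_j$, so it vanishes. Letting $\varepsilon\to0$ gives $g=0$. The same argument applies to $M$ and $M_s$.

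\section{Proof of Theorem~\ref{th-wp}}\label{app-wp}

The operators $\cD_i:\cY\to\cX$ are continuous. We also need the following classical compactness property \cite{BHV}, whose proof we recall.

\begin{lemma}\label{lem-compact}
Let $A_i$ be elliptic, and let $\mathcal G\subset\cY$ be bounded in $L^\infty((0,T);L^1(\Omega))$ for every $T>0$. Then $\cD_i\mathcal G$ is relatively compact in $\cX$.
\end{lemma}

\begin{proof}
By \eqref{gauss}, $S_i(\varepsilon/2)$ maps $L^1(\Omega)$ into $L^2(\Omega)$ and is Hilbert--Schmidt on $L^2(\Omega)$. So $S_i(\varepsilon)$ is compact on $L^1(\Omega)$. For $g\in\mathcal G$ and $t\leq T$, the function $\cD_ig(t)$ lies within distance $C\varepsilon$ of $S_i(\varepsilon)\cD_ig(\max\{t-\varepsilon,0\})$. Hence the set of all these values $\cD_ig(t)$ is totally bounded. As $h\to0$, $S_i(h)\to\mathrm{Id}$ uniformly on this set, and $\norm{\cD_ig(t+h)-S_i(h)\cD_ig(t)}_1\leq Ch$. This gives equicontinuity, and Ascoli's theorem concludes the proof.
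\end{proof}

\noindent\textbf{$\bullet$ A fixed point scheme.} Let $\cK$ be the closure in $\cX^2$ of the set of pairs given by the right-hand sides of \eqref{duhamel}, when $E$ ranges over the measurable functions with $0\leq E\leq\bar E$. This set is convex, and it is compact by Lemma~\ref{lem-compact}.

For $(F,M,M_s)\in\cK\times\cY_+$, define $E$ by \eqref{Eexplicit}. It satisfies \eqref{Ebar}, so $E\in\cX_+$ by dominated convergence. Let $\mathcal Q(F,M,M_s)\in\cK$ be the pair given by the right-hand sides of \eqref{duhamel} for this $E$.

The map $\mathcal Q$ is continuous. Indeed, $\phi$ is bounded and continuous, so $G=F\phi(M,M_s)$ depends continuously in $\cY$ on $(F,M,M_s)$. From a convergent sequence we can thus extract a subsequence along which $G(\cdot,x)$ converges in $L^1_{\rm loc}([0,+\infty))$ for almost every $x$. Then $E$ converges pointwise by \eqref{Eexplicit}, and in $\cY$ by \eqref{Ebar}.

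Let $\cS:\cK\times\cY_+\to\cY_+$ be continuous with relatively compact range, and let $\cK'$ be the closed convex hull of this range. It is compact since $\cY$ is a Fr\'echet space. By the Schauder--Tychonoff theorem, the map $(\mathcal Q,\cS)$ has a fixed point in $\cK\times\cK'$. This is a solution of the wild subsystem such that $M_s=\cS(F,M,M_s)$.

\medskip\noindent\textbf{$\bullet$ Existence.} It remains to write each law in this form. For \eqref{law-lin}, \eqref{law-ad} and \eqref{law-imp}, $M_s$ is an explicit continuous function of $(F,M)\in\cK$, so the range is compact.

For \eqref{law-back} with $A_3$ elliptic, we take $\cS:=S_3(\cdot)M_s^0+\cD_3(\mathbf 1_\omega U(F,M,M_s))$. This map is continuous by \eqref{boundsU} and dominated convergence. Its range is relatively compact by \eqref{boundsU} and Lemma~\ref{lem-compact}.

For \eqref{law-back} with $A_3=0$, note that $U$ is Lipschitz in $M_s$ with constant $C(1+F)$. Indeed, the functions $q:=(\theta M+M_s)^2/(3\theta M+M_s)$ and $M(\theta M+3M_s)/(3\theta M+M_s)$ are homogeneous of degree one and smooth away from the origin in $[0,+\infty)^2$. So they are Lipschitz, and so is $q/(\kappa+M+\gamma M_s)$. For almost every $x$, the ordinary differential equation \eqref{eqMs} thus has a unique nonnegative solution, which defines $\cS(F,M)$. Let $(F_j,M_j)\to(F,M)$ in $\cK$. Along a subsequence, the convergence holds almost everywhere and is dominated by some $\Phi\in\cY_+$. With $M_s:=\cS(F,M)$, Gronwall's lemma and \eqref{boundsU} give, for almost every $x$,
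\[
|\cS(F_j,M_j)-M_s|(t,x)\leq e^{C\int_0^t(1+\Phi)}\int_0^t\big|U(F_j,M_j,M_s)-U(F,M,M_s)\big|\,ds\longrightarrow0 .
\]
Moreover $\cS(F_j,M_j)\leq M_s^0+2C_U\int_0^t\Phi$. Hence $\cS$ is continuous on $\cK$, and its range is compact.

\medskip\noindent\textbf{$\bullet$ Uniqueness.} Consider the law \eqref{law-lin}, with $N\leq3$ and $E^0\in L^\infty(\Omega)$. Let $(E,F,M,M_s)$ and $(\hat E,\hat F,\hat M,\hat M_s)$ be two solutions with the same data. Fix $T>0$, and let $C$ denote constants independent of $t\in(0,T]$.

By \eqref{Ebar}, $E$ and $\hat E$ are bounded, so $\norm{F(t)}_\infty\leq Ct^{-N/2}$ by \eqref{gauss} and \eqref{duhamel}. Let $\zeta(t):=\sup_{s\leq t}\norm{E(s)-\hat E(s)}_1$. The equations for $F$, $M$ and $M_s$ are linear, so
\[
\norm{F(t)-\hat F(t)}_1+\norm{M(t)-\hat M(t)}_1+\norm{M_s(t)-\hat M_s(t)}_1\leq Ct\,\zeta(t).
\]
Since $\phi$ is bounded and Lipschitz, $\norm{G(t)-\hat G(t)}_1\leq Ct^{1-N/2}\zeta(t)$. Finally,
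\[
\partial_t(E-\hat E)+J\,(E-\hat E)=\beta_E(G-\hat G)\big(1-\hat E/K\big),\qquad J\geq0,
\]
which gives $\zeta(t)\leq C\int_0^ts^{1-N/2}\zeta(s)\,ds$. The weight is integrable because $N\leq3$, so $\zeta=0$ by Gronwall's lemma. This concludes the proof of Theorem~\ref{th-wp}.\hfill$\square$

\end{document}
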